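\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMc}{\mathcal{M}^\circ}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vac}{\text{ vacant}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}

\title{Optimal hardness of parameter estimation\\ in graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recovering the canonical parameters of the hard-core model from its marginals. Bresler, Gamarnik and Shah ruled out an FPRAS for this problem and asked whether some constant relative error is already NP-hard. We show that it is, and we determine both where the hardness begins and how large an error it tolerates. On graphs of maximum degree $\Delta\ge3$ with marginals at most $\alpha$, constant error is NP-hard for every $\alpha>1/\Delta$, while for every $\alpha<1/\Delta$ the parameters can be computed to any inverse polynomial additive error in randomized polynomial time. If the parameters are promised to lie in an interval $[a,b]$, then on graphs of bounded degree it is NP-hard to achieve error $(b-a)/2-\eps$. Thus the best worst-case estimator ignores the marginals and returns the midpoint. Without a degree bound, error linear in the number of variables is NP-hard.
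\end{abstract}

\section{Introduction}

A graphical model can be described by its canonical parameters $\theta$ or by its mean parameters $\mu$. Passing from $\theta$ to $\mu$, the \emph{forward mapping}, is inference. Passing from $\mu$ to $\theta$, the \emph{backward mapping}, is maximum likelihood estimation from sufficient statistics. This paper concerns the complexity of the backward mapping for the hard-core model, a basic binary pairwise model.

The forward mapping is well understood. On graphs of maximum degree $\Delta$ it can be approximated efficiently when the fugacities $e^{\theta_i}$ stay below $\lam_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ \cite{Weitz}, and it is intractable above this value \cite{Sly,SS,GSV}. Constant-factor hardness of the average occupation is also known \cite{GSVavg}.

Less is known in the other direction. Bresler, Gamarnik and Shah \cite{BGS} proved that the backward mapping of the hard-core model has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. Montanari \cite{Mon} independently proved a similar result for the antiferromagnetic Ising model. Singh and Vishnoi \cite{SV} established a general equivalence between computing maximum entropy distributions and counting. These reductions call for error that tends to zero with the size of the model, and \cite{BGS} asks whether approximation within a factor $1+c$ is NP-hard for some universal $c>0$.

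On the algorithmic side, marginals below
\[
\alpha_c(\Delta)=\frac{\lam_c(\Delta)}{1+(\Delta+1)\lam_c(\Delta)}\sim\frac{e}{(1+e)\Delta}
\]
force all fugacities below $\lam_c(\Delta)$, so that convex optimization can be combined with efficient inference. Davies and Perkins \cite{DP} showed that $\alpha_c(\Delta)$ is the threshold for counting independent sets of a given size. Abbaszadeh Minab, Caputo, Chen, Morellini and Sinclair \cite{ACCMS} showed that it is also the threshold for sampling with a common fugacity and a prescribed average density. They further gave samplers for prescribed marginals at low density.

We answer the question of \cite{BGS} in a form that is optimal in two respects. First, constant error is NP-hard as soon as the bound on the marginals exceeds $1/\Delta$, and a matching algorithm shows that this value cannot be lowered. The threshold for parameter estimation is therefore strictly larger than $\alpha_c(\Delta)$; for cubic graphs it is $1/3$ rather than $4/17$. Second, for large constant degree, no efficient algorithm improves on the trivial estimate.

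The first reduction follows \cite{BGS,Mon} in using the backward mapping as a gradient oracle for the variational formula for the log-partition function. We apply it to graphs of large girth built from the gadgets of Sly and Sun \cite{SS}. On these graphs the optimum lies in a small box inside the marginal polytope, and a linear error can be tolerated. The second reduction magnifies errors by attaching a rarely occupied \emph{probe} vertex to several copies of a graph. This resembles the classical product amplification for the independence number \cite{GJ}. The difficulty here is that adding the probe changes all the other parameters, which must nevertheless stay in the promised interval.

The algorithm rests on a covariance bound obtained by exchanging components of disagreement among three samples. Such exchanges go back at least to van den Berg and Steif \cite{BS}, and coupling against a stationary sample was used by Hayes and Vigoda \cite{HV}. In recent related work, Boban et al.\ \cite{Boban} use Kempe flips to bound influences in hard-core models that arise from colorings.

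\section{Main results}

Let $G=(V,E)$ be a graph on $p$ vertices. We identify independent sets with their indicator vectors $\sigma\in\{0,1\}^V$. The hard-core model with parameters $\theta\in\R^V$ gives each independent set the probability
\[
\P_\theta(\sigma)=\exp\big(\ang\theta\sigma-\Phi(\theta)\big),
\]
where $\Phi$ is the log-partition function. The fugacities are $\lam_i=e^{\theta_i}$, and the marginals are $\mu(\theta)=\E_\theta\sigma$. The marginal polytope $\MM$ is the convex hull of the independent sets. Every $\mu$ in its interior $\MMc$ is the vector of marginals of a unique $\theta(\mu)$.

The input to our problems is a graph together with a rational vector $\mu$ that is promised to lie in $\MMc$. We call a problem \emph{NP-hard} if an oracle for it solves an NP-complete problem in deterministic polynomial time, using only queries that satisfy all stated promises. A deterministic polynomial-time algorithm for such a problem would give $\mathrm P=\mathrm{NP}$, and a randomized one would give $\mathrm{RP}=\mathrm{NP}$.

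\begin{theorem}\label{t:threshold}
Fix $\Delta\ge3$ and $\alpha>0$. Consider graphs of maximum degree at most $\Delta$ and vectors $\mu\in\MMc$ with $\max_i\mu_i\le\alpha$.
\begin{enumerate}
\item[(a)] If $\alpha>1/\Delta$, there is $c>0$ such that it is NP-hard to find $\hat\theta$ with $\frac1p\|\hat\theta-\theta(\mu)\|_1\le c$. It is also NP-hard to find $\hat\theta$ with $|\hat\theta_i-\theta_i(\mu)|\le c\,|\theta_i(\mu)|$ for all $i$.
\item[(b)] If $\alpha<1/\Delta$, a randomized algorithm finds $\hat\theta$ with $\|\hat\theta-\theta(\mu)\|_\infty\le\eps$, with probability at least $3/4$, in time polynomial in the input length and $1/\eps$.
\end{enumerate}
\end{theorem}

Part (a) contains the main theorem of \cite{BGS} and answers its question, already for $\Delta=3$. Part (b) is an FPRAS for the fugacities. The constant $c$ in part (a) is small, but by increasing the degree we can replace it with the best possible one.

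\begin{theorem}\label{t:midpoint}
For all $a<b$ and $0<\eps<(b-a)/2$ there is $\Delta$ such that the following problem is NP-hard. Given a graph of maximum degree at most $\Delta$ and $\mu\in\MMc$ with $\theta(\mu)\in[a,b]^V$, find $\hat\theta$ with
\[
\|\hat\theta-\theta(\mu)\|_\infty\le\frac{b-a}2-\eps .
\]
\end{theorem}

The constant estimate $(a+b)/2$ has error at most $(b-a)/2$, so the bound is optimal. For the interval $[-1,1]$, knowing the signs of the parameters would give error $1/2$. Hence even the signs are NP-hard to find, and \emph{no} multiplicative approximation of $\theta(\mu)$ is possible, whatever the factor.

Our last result concerns unbounded degrees. Call $\mu$ \emph{$\eta$-interior} if $\min_i\mu_i\ge\eta$ and $(1+\eta)\mu\in\MM$.

\begin{theorem}\label{t:linear}
For every $C>0$ there is $\eta>0$ such that, given a graph and an $\eta$-interior $\mu$, it is NP-hard to find $\hat\theta$ with $\|\hat\theta-\theta(\mu)\|_\infty\le Cp$.
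\end{theorem}

The order of growth is optimal, because $\hat\theta=0$ has error at most $p/\eta^2$ on these inputs (Lemma~\ref{l:basic}).

Section~\ref{s:background} collects background. Theorem~\ref{t:threshold}(a) is proved in Section~\ref{s:box}, Theorems~\ref{t:midpoint} and~\ref{t:linear} in Section~\ref{s:probe}, and Theorem~\ref{t:threshold}(b) in Section~\ref{s:algorithm}.

\section{Background}\label{s:background}

\subsection{Exponential families and duality}

We use the following standard facts \cite{WJ}. The function $\Phi$ has gradient $\mu(\theta)$ and positive definite Hessian $\Cov_\theta(\sigma)$, and $\theta\mapsto\mu(\theta)$ is a diffeomorphism from $\R^V$ onto $\MMc$. The entropy $H(\mu)$ of $\P_{\theta(\mu)}$ is concave in $\mu$, and
\begin{equation}\label{e:dual}
\nabla H(\mu)=-\theta(\mu),\qquad \Phi(\theta)=\max_{\mu\in\MMc}\big\{H(\mu)+\ang\theta\mu\big\},
\end{equation}
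with the maximum attained at $\mu(\theta)$. For $\mu\in\MMc$, the function $F_\mu(\theta)=\Phi(\theta)-\ang\theta\mu$ tends to infinity with $\|\theta\|$ and satisfies
\begin{equation}\label{e:KL}
F_\mu(\theta)-F_\mu(\theta(\mu))=\KL(\P_{\theta(\mu)}\,\|\,\P_\theta).
\end{equation}

The polytope $\MM$ is down-closed: $0\le x\le y\in\MM$ implies $x\in\MM$. In particular, $\eta$-interior vectors lie in $\MMc$. Write $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. A set is \emph{vacant} if it is disjoint from $\sigma$. Removing $i$ from an independent set shows that
\begin{equation}\label{e:local}
\mu_i=\lam_i\,\P_\theta(N[i]\vac)=\frac{\lam_i}{1+\lam_i}\,\P_\theta(N(i)\vac).
\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] If $\mu$ is $\eta$-interior, then $\|\theta(\mu)\|_1\le p/\eta^2$.
\item[(ii)] Suppose that $\min_i\mu_i/(1+\lam_i)\ge\kappa>0$ throughout a convex set $Q\subseteq\MMc$. Then $\|\theta(\mu)-\theta(\mu')\|_\infty\le\|\mu-\mu'\|_1/\kappa$ for $\mu,\mu'\in Q$.
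\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\theta^+$ and $\theta^-$ be the positive and negative parts of $\theta=\theta(\mu)$. Since $\MM$ is down-closed, $\Phi(\theta)\ge\max_{x\in\MM}\ang\theta x\ge(1+\eta)\ang{\theta^+}\mu$. Therefore
\[
p\ge H(\mu)=\Phi(\theta)-\ang\theta\mu\ge\eta\ang{\theta^+}\mu+\ang{\theta^-}\mu\ge\eta^2\|\theta\|_1 .
\]
(ii) As in \cite{Mon}, we bound a variance from below by conditioning. Given all spins other than $\sigma_i$, \eqref{e:local} yields $\Var\ang x\sigma\ge x_i^2\mu_i/(1+\lam_i)$. If $\Cov(\sigma)x=y$, it follows that $\kappa\|x\|_\infty^2\le\ang xy\le\|x\|_\infty\|y\|_1$. The Jacobian of $\theta(\mu)$ is $\Cov(\sigma)^{-1}$, so integrating along the segment proves the claim.
\end{proof}

\subsection{Hardness of inference}

We use two known facts. First, there is $\gamma>0$ such that, for cubic graphs on $n$ vertices, both the maximum cut and the independence number are NP-hard to approximate within $\gamma n$ \cite{AK}.

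Second, the hard-core model on the $\Delta$-regular tree has a unique Gibbs measure if and only if $\lam\le\lam_c(\Delta)$ \cite{Kelly}. At $\lam=\lam_c(\Delta)$ the tree recursion $x=\lam(1+x)^{1-\Delta}$ has the solution $x=1/(\Delta-2)$. The root marginal of the tree of depth $r$ therefore tends to $x/(1+2x)=1/\Delta$ as $r\to\infty$, uniformly over boundary conditions.

The next proposition is the theorem of Sly and Sun \cite{SS} with two additional properties of the hard instances. We verify them in Appendix~\ref{s:gadget}.

\begin{proposition}\label{p:inference}
Fix $\Delta\ge3$, $\lam>\lam_c(\Delta)$ and $g\ge4$. There is $c_0>0$ such that it is NP-hard to approximate $\Phi((\log\lam)\one)$ within $c_0p$ on $\Delta$-regular graphs of girth at least $g$ for which $\frac38\one\in\MM$.
\end{proposition}

\section{Reduction by optimizing over a box}\label{s:box}

\begin{proposition}\label{p:box}
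Fix $\Delta\ge3$ and a rational $\alpha\in(1/\Delta,3/8)$. There are $c,\eta>0$ with $(1+\eta)\alpha\le3/8$ such that the following problem is NP-hard. Given a triangle-free $\Delta$-regular graph with $\frac38\one\in\MM$ and a vector $\mu\in[\eta,\alpha]^V$, find $\hat\theta$ with $\|\hat\theta-\theta(\mu)\|_1\le cp$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:threshold}(a)]
Decrease $\alpha$ if necessary and apply the proposition. This gives the first assertion. The inputs are $\eta$-interior, so by Lemma~\ref{l:basic}(i) a relative error $c\eta^2$ in each coordinate implies an $\ell_1$ error of at most $cp$. This gives the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:box}]
Choose $r\ge1$ so that, at fugacity $\lam_c(\Delta)$, the root marginal of the $\Delta$-regular tree of depth $r$ is less than $\alpha$ under every boundary condition. There are finitely many boundary conditions, so the same holds for some $\lam>\lam_c(\Delta)$. Take $c_0$ from Proposition~\ref{p:inference} with this $\lam$ and $g=2r+2$, and let $G$ be a graph as in that proposition.

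Put $\mu^*=\mu((\log\lam)\one)$. Conditioning on the spins at distance $r$ from $i$ shows that $\mu_i^*\le\alpha$. By \eqref{e:local}, $\mu^*_i\ge\lam(1+\lam)^{-\Delta-1}$. Choose a rational $\eta>0$ below this bound, so small that $(1+\eta)\alpha\le3/8$ and the binary entropy of $\eta$ is at most $c_0/2$. The box $Q=[\eta,\alpha]^V$ contains $\mu^*$ and consists of $\eta$-interior vectors. By \eqref{e:dual},
\[
\Phi((\log\lam)\one)=\max_{x\in Q}f(x),\qquad\text{where } f(x)=H(x)+(\log\lam)\ang\one x .
\]

Suppose we have an oracle with $\ell_1$ error $cp$, where $c\le1$ is rational. Rounding its answers to a fixed grid gives, at any rational $x\in Q$, a vector $\hat g(x)$ with $\|\hat g(x)-\nabla f(x)\|_1\le2cp$. By Lemma~\ref{l:basic}(i), both vectors have $\ell_1$ norm at most $Lp$ for a constant integer $L$.

We first find a near-maximizer. Set $s=c/(L^2p)$, $T=\lceil1/(cs)\rceil$ and $x^1=\eta\one$. Let $x^{t+1}$ be the projection of $x^t+s\hat g(x^t)$ onto $Q$, computed by truncating coordinates. Then
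\[
\|x^{t+1}-\mu^*\|_2^2\le\|x^t-\mu^*\|_2^2-2s\ang{\hat g(x^t)}{\mu^*-x^t}+s^2L^2p^2 .
\]
Sum over $t$. By concavity, the average $\bar x$ of $x^1,\dots,x^T$ satisfies
\[
f(\mu^*)-f(\bar x)\le\frac1T\sum_{t=1}^T\ang{\nabla f(x^t)}{\mu^*-x^t}\le2cp+\frac p{2sT}+\frac{sL^2p^2}2\le3cp .
\]

Next we evaluate $f(\bar x)$ by integration, as in \cite{Mon}:
\[
f(\bar x)=f(x^1)+\int_0^1\ang{\nabla f(x^1+t(\bar x-x^1))}{\bar x-x^1}\,dt .
\]
The integrand is monotone and has absolute value at most $Lp$. A Riemann sum with $\lceil2L/c\rceil$ terms, with $\hat g$ in place of $\nabla f$, therefore has error at most $3cp$. Subadditivity of entropy shows that $f(x^1)$ is within $c_0p/2$ of $p\eta\log\lam$.

Allowing $cp$ for rounding, we have computed $\Phi((\log\lam)\one)$ within $(7c+c_0/2)p$, using $O(p)$ queries in $Q$. Any $c\le c_0/14$ completes the reduction.
\end{proof}

\section{Reductions using a probe vertex}\label{s:probe}

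Both reductions in this section use pendant leaves. Attach $k$ leaves of fugacity $y$ to a vertex $i$, and increase $\theta_i$ by $k\log(1+y)$. Summing over the leaves shows that the law on the original vertices is unchanged, and that each leaf has marginal $(1-\mu_i)y/(1+y)$. We can thus shift an unknown parameter by a known amount while still knowing all the marginals.

\subsection{Bounds on the parameters}

Leaves can only increase a parameter, so we need hard instances whose parameters are very negative. The conditioning in the next proof is standard for triangle-free graphs; see for example \cite{DJPR}.

\begin{lemma}\label{l:trianglefree}
Let $G$ be triangle-free with maximum degree at most $d$, and let $\mu\in\MMc$ satisfy $\max_i\mu_i\le1/(d-1)$. Then all fugacities are at most $(e+o(1))/d$ as $d\to\infty$, uniformly in $G$ and $\mu$.
\end{lemma}

\begin{proof}
Fix $\beta>e$, and put $L=\beta/d$ and $A=1/(d-2)$. For large $d$ we have $Ae^{(1+L)dA}<L$. The fugacities belonging to $t\mu$ are continuous in $t\in(0,1]$, and by \eqref{e:local} they tend to zero as $t\to0$. It therefore suffices to exclude a vector satisfying the hypothesis whose largest fugacity $\lam_i$ equals $L$.

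Condition on $\sigma_i=0$ and on the spins outside $N[i]$. The neighbors $j$ of $i$ are then occupied independently, with probabilities $r_j\le L/(1+L)$. Thus $1-r_j\ge e^{-(1+L)r_j}$. Also $\E[r_j\mid\sigma_i=0]=\mu_j/(1-\mu_i)\le A$. Jensen's inequality gives $\P(N(i)\vac\mid\sigma_i=0)\ge e^{-(1+L)dA}$. Now \eqref{e:local} yields $\lam_i\le Ae^{(1+L)dA}<L$, a contradiction.
\end{proof}

The next lemma says that a probe measures the probability that a set is vacant, while hardly changing the other parameters.

\begin{lemma}\label{l:probe}
Fix $a<b$, an integer $D$, and $y\in[e^a,e^b]$. Let $G$ have maximum degree at most $D$, let $\theta\in[a,b]^V$, and let $S\subseteq V$ with $|S|\le D$. Add $M$ isolated vertices, and then a vertex $w$ adjacent to them and to $S$. Put
\[
\pi=\P_\theta(S\vac)(1+y)^{-M},
\]
and let $0<\tau\le e^b\pi$. Prescribe the marginals $\mu(\theta)$ on $V$, $y/(1+y)$ on the $M$ new vertices, and $\tau$ at $w$.

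For large $M$, this vector lies in the interior of the new marginal polytope. Its canonical parameters differ from
\[
\big(\theta,\ \log y,\dots,\log y,\ \log(\tau/\pi)\big)
\]
by $o(1)$ in each coordinate as $M\to\infty$. Both statements are uniform in $G$, $\theta$, $S$ and $\tau$.
\end{lemma}

\begin{proof}
In this proof $\P_x$ and $F_\nu$ refer to the new graph with $w$ deleted. Let $x^0=(\theta,\log y,\dots,\log y)$, and let $\nu$ be its vector of marginals. Let $\mathcal A$ be the event that $N(w)$ is vacant, so that $\P_{x^0}(\mathcal A)=\pi$.

For $0\le t\le2e^b$, let $x^t$ minimize
\[
F_\nu(x)+\log\big(1+t\,\P_x(\mathcal A)\big).
\]
This function is the log-partition function of the whole graph with $\lam_w=t$, minus $\ang x\nu$. It has positive definite Hessian and is at least $F_\nu$. Hence the minimizer exists, is unique, and is continuous in $t$. At the parameters $x^t$ and $\lam_w=t$, the vertices other than $w$ have marginals $\nu$.

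Comparing the values at $x^t$ and $x^0$ and using \eqref{e:KL} gives
\[
\KL(\P_{x^0}\,\|\,\P_{x^t})\le t\pi\le2e^b(1+y)^{-M}.
\]
By Pinsker's inequality, the two laws are at total variation distance $O(\rho)$, where $\rho=(1+y)^{-M/2}$. Under $\P_{x^0}$, the events $\{\sigma_i=1\}$, $\{N[i]\vac\}$ and $\{S\vac\}$ have probabilities bounded below in terms of $a,b,D$. Under $\P_{x^t}$ these probabilities thus change by factors $1+O(\rho)$. Using \eqref{e:local} and the independence of the isolated vertices, we get
\[
\|x^t-x^0\|_\infty=O(\rho),\qquad \P_{x^t}(\mathcal A)=\pi(1+O(\rho))^{M+1}=(1+o(1))\pi .
\]
The marginal of $w$ is $t\P_{x^t}(\mathcal A)/(1+t\P_{x^t}(\mathcal A))=(1+o(1))t\pi$. It is continuous in $t$, vanishes at $t=0$, and exceeds $\tau$ at $t=2e^b$. So it equals $\tau$ for some $t>0$, and then $\log t=\log(\tau/\pi)+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:midpoint}}

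By shrinking the interval slightly and decreasing $\eps$, we may assume that $a,b,\eps$ are rational. Write $m=(a+b)/2$ and $h=(b-a)/2$. We use an oracle with error $h-\eps$ to solve the problem of Proposition~\ref{p:box}.

\paragraph{Choice of constants.}
The set $I=\{\log(1+y):|\log y-m|<h/2\}$ is an open interval of positive numbers. Hence $\bigcup_{k\ge1}kI$ contains a half-line $[s_0,\infty)$. Take $d\ge4$ so large that Lemma~\ref{l:trianglefree} bounds all parameters by $m-s_0-h/4$. Apply Proposition~\ref{p:box} with degree $d$ and $\alpha=1/(d-1)$ to obtain $c$ and $\eta$. Choose an integer $K$ such that
\[
r:=\frac{h-\eps/2}K\le\min\{c,h/4\}.
\]
Finally, decrease $\eta$ until $-\log(1-(d+1)\eta)\le r/2$. This only enlarges the set of inputs, so the problem remains hard with the same $c$.

Let $G$ be a graph as in Proposition~\ref{p:box}, and let $Q=[\eta,\alpha]^V$. For $\mu\in Q$ we have
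\begin{equation}\label{e:apriori}
\log\eta\le\theta_i(\mu)\le m-s_0-h/4 .
\end{equation}

\paragraph{Improving an estimate.}
Suppose we know $\mu\in Q$ and a vector $\tilde\theta$ with $\|\tilde\theta-\theta\|_\infty\le r$, where $\theta=\theta(\mu)$. We show that $p$ queries reduce the error to $r-\eps/(4K)$.

By \eqref{e:apriori}, the numbers $m-\tilde\theta_i$ lie in a fixed compact subset of $[s_0,\infty)$. From a fixed finite list we can therefore choose an integer $k_i$ and a rational $y_i$ with
\[
|\log y_i-m|<h/2,\qquad |\tilde\theta_i+k_i\log(1+y_i)-m|\le h/4 .
\]
Attach $k_i$ leaves of fugacity $y_i$ to each vertex $i$, as described at the start of the section. The resulting model has bounded degree and known rational marginals, and all its parameters are within $h/2$ of $m$.

Fix $i\in V$. Take $K$ disjoint copies of this model, and let $S$ be the union of the $K$ copies of the original neighborhood $N_G[i]$. Add a probe as in Lemma~\ref{l:probe}, with a fixed rational $y$ satisfying $|\log y-m|<h/2$. Choose the constant $M$ so that the error in that lemma is at most $\eps/8$. By \eqref{e:local},
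\[
\pi=(\mu_ie^{-\theta_i})^K(1+y)^{-M}.
\]
Choose a rational $\tau$ whose logarithm is within $\eps/8$ of $m+K(\log\mu_i-\tilde\theta_i)-M\log(1+y)$. Since $K|\theta_i-\tilde\theta_i|\le h-\eps/2$, we have $\tau\le e^b\pi$. The lemma applies, and the parameter of the probe satisfies
\[
\big|\theta_w-m-K(\theta_i-\tilde\theta_i)\big|\le\eps/4 .
\]
In particular $\theta_w\in[a,b]$. Every other parameter is within $h/2+\eps/8<h$ of $m$. The degree is bounded by a constant $\Delta=\Delta(a,b,\eps)$, so this is a legal query. From the answer $\hat\theta_w$ we form the estimate $\tilde\theta_i+(\hat\theta_w-m)/K$. Its distance from $\theta_i$ is at most $(h-3\eps/4)/K=r-\eps/(4K)$.

\paragraph{Following a path.}
At $\eta\one$, \eqref{e:local} and the union bound show that every parameter is within $r/2$ of $\log\eta$. This provides a first estimate with error at most $r$. By \eqref{e:apriori}, Lemma~\ref{l:basic}(ii) holds on $Q$ with a constant $\kappa>0$.

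Move from $\eta\one$ to the given $\mu\in Q$ along a straight line, in $O(p)$ steps of $\ell_1$ length at most $\kappa\eps/(8K)$. Before each step, improve the estimate and round it to within $\eps/(8K)$. The step itself changes each parameter by at most $\eps/(8K)$, so afterwards the error is again at most $r$. At the end we know $\theta(\mu)$ within $r\le c$ in every coordinate, which is NP-hard by Proposition~\ref{p:box}. \qed

\subsection{Proof of Theorem~\ref{t:linear}}

Let $B$ be a cubic graph with $n$ vertices and independence number $\iota(B)$. Form $G$ by attaching a leaf $i'$ to each vertex $i$, and then adding a vertex $w$ adjacent to all the $i'$. Thus $p=2n+1$. For a rational $0<\eta\le1/100$, set
\[
\mu_i=\tfrac1{10},\qquad\mu_{i'}=\tfrac9{10}-2\eta,\qquad\mu_w=\eta .
\]
To see that $\mu$ is $\eta$-interior, thin a random class of a $4$-coloring of $B$ to marginals $(1+\eta)/10$, and occupy $w$ with probability $(1+\eta)\eta$. Both neighbors of $i'$ are vacant with probability at least $1-(1+\eta)(\frac1{10}+\eta)\ge(1+\eta)\mu_{i'}$. So $i'$ can be added with the required probability.

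Consider the model with parameters $\theta(\mu)$, and let $\nu$ be its marginals conditional on $\sigma_w=0$. All implied constants below are absolute. We have $(1-\eta)\nu_{i'}=\mu_{i'}$ and $\mu_i-\eta\le(1-\eta)\nu_i\le\mu_i$. Consequently $1-\nu_i-\nu_{i'}=\Theta(\eta)$ and
\[
1+\lam_{i'}=\frac{1-\nu_i}{1-\nu_i-\nu_{i'}}=\Theta(1/\eta).
\]
Summing over the leaves of $G-w$ gives a model on $B$ with marginals $\nu_i\in[0.09,0.11]$ and fugacities $\lam_i/(1+\lam_{i'})$. By \eqref{e:local} and the union bound, these fugacities are $\Theta(1)$. Hence $\lam_i=\Theta(1/\eta)$. At the parameters $\theta(\mu)$, the log-partition functions of $G-w$ and $B$ are therefore
\[
\Phi_{G-w}=n\log(1/\eta)+O(n),\qquad\Phi_B=\iota(B)\log(1/\eta)+O(n).
\]
Since $\mu_w/(1-\mu_w)=\exp(\theta_w+\Phi_B-\Phi_{G-w})$, we obtain
\[
\theta_w=(n-\iota(B)-1)\log(1/\eta)+O(n).
\]
If $\eta$ is small enough in terms of $C$, an estimate of $\theta_w$ within $Cp$ determines $\iota(B)$ within $\gamma n$. \qed

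\section{Proof of Theorem~\ref{t:threshold}(b)}\label{s:algorithm}

We first show that the model can be sampled whenever its own marginals are small. We then bound the fugacities, and finally run gradient descent in such a way that the marginals stay small throughout.

\subsection{Bounds on covariances}

\begin{lemma}\label{l:cov}
Let $0<\delta\le1$, and suppose that
\begin{equation}\label{e:load}
\sum_{j\in N(i)}\mu_j(\theta)\le1-\delta\qquad\text{for all }i\in V.
\end{equation}
Let $X$ follow the hard-core model on an induced subgraph $G[U]$ with the same parameters. Then $\sum_{j\in U}|\Cov(X_v,X_j)|\le\Var(X_v)/\delta$ for every $v\in U$.
\end{lemma}

\begin{proof}
We repeatedly use the following observation. Exchanging two independent sets on a union of components of their symmetric difference gives two independent sets with the same product of weights.

Take independent samples $X,Y$ from the model on $G[U]$ and $Z$ from the model on $G$. The event $\mathcal E=\{v\in X\setminus Y\}$ has probability $\Var(X_v)$, and $\Cov(X_v,X_j)=\E[\one_{\mathcal E}(X_j-Y_j)]$. On $\mathcal E$, let $C$ be the component of $v$ in $G[X\sd Y]$. Exchanging $X$ and $Y$ outside $C$ shows that the case $j\notin C$ contributes zero to the covariance.

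From now on we condition on $\mathcal E$. It suffices to show $\E|C|\le1/\delta$. Let
\[
e_X=\sum_{u\in C\cap X}|N(u)\cap Z|,\qquad e_Y=\sum_{u\in C\cap Y}|N(u)\cap Z| .
\]
Since $Z$ is independent of $C$, \eqref{e:load} gives $\E(e_X+e_Y)\le(1-\delta)\E|C|$. So it is enough to prove
\begin{equation}\label{e:key}
\E|C|\le1+\E(e_X+e_Y).
\end{equation}

\emph{Exploration.}
Explore $C$ by breadth-first search from $v$, breaking ties by a fixed order. First reveal the three spins at $v$. When $u\in C$ is processed, reveal $(X_j,Y_j,Z_j)$ for its unrevealed neighbors $j$ in $G$, one at a time, and call $u$ their \emph{parent}. Such a neighbor belongs to $C$ exactly when $X_j\ne Y_j$. The set eventually revealed is $N[C]$, consisting of $C$ and its neighbors. A vertex of $N[C]\setminus C$ lies in neither $X$ nor $Y$, because its two spins agree and it has a neighbor in $X\cup Y$.

An \emph{$X$-chain} is a component of $G[X\sd Z]$ that meets $N[C]$. An \emph{$X$-block} is a component of $G[(X\sd Z)\setminus C]$ that meets $N[C]$. A chain or block is \emph{free} if it is contained in $U$, and its \emph{head} is its first revealed vertex. Let $k_X$ count the free $X$-chains and $b_X$ the free $X$-blocks. Let $b_X'$ count the free $X$-blocks whose head has its parent in $Y$. Define $k_Y,b_Y,b_Y'$ by interchanging the letters $X$ and $Y$.

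\emph{Step 1: counting edges.}
Form a multigraph whose nodes are the $X$-blocks and the vertices of $C\cap(X\sd Z)$. Its edges are the edges of $G[X\sd Z]$ with an endpoint in $C$, and its components are the $X$-chains. Each edge has one endpoint in $Z$ and the other in $X\cap N[C]=X\cap C$, so there are at most $e_X$ edges.

In each component, the number of nodes is at most the number of edges plus one. A chain that is not free contains a block that is not free, since $C\subseteq U$. It follows that $|C\cap(X\sd Z)|+b_X\le e_X+k_X$, and likewise for $Y$. Every vertex of $C$ lies in exactly one of $X\sd Z$ and $Y\sd Z$, so
\begin{equation}\label{e:step1}
|C|+b_X+b_Y\le e_X+e_Y+k_X+k_Y .
\end{equation}

\emph{Step 2: exchanging a chain.}
Let $K$ be a free $X$-chain with head $j\ne v$, and let $u$ be the parent of $j$. Then $u\notin K$, because $u$ is revealed before $j$. If $u$ were in $X$, we would have $j\in Z$, hence $u\notin Z$, and so $u\in K$. Therefore $u\in Y$ and $j\notin Y$. If in addition $j\in Z$, then $j\notin C$, and $j$ is the head of a free $X$-block contained in $K$. Thus at most $b_X'$ such chains have their head in $Z$.

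Now fix $j\ne v$. On the event that $j$ is the head of a free $X$-chain $K$, exchange $X$ and $Z$ on $K$. This keeps $X$ inside $U$, and it changes neither $X\sd Z$ nor any spin revealed before $j$. Hence $\mathcal E$ still holds, the exploration reaches $j$ in the same way, and $j$ is still the head of $K$. The exchange is thus a measure-preserving involution of this event that interchanges the cases $j\in X$ and $j\in Z$.

Summing over $j$ and allowing for a chain through $v$, we get $\E k_X\le\P(v\in X\sd Z)+2\E b_X'$. The same holds for $Y$, and therefore
\begin{equation}\label{e:step2}
\E(k_X+k_Y)\le1+2\,\E(b_X'+b_Y').
\end{equation}

\emph{Step 3: exchanging outside $C$.}
Exchanging $X$ and $Y$ outside $C$ preserves the measure and all revealed spins, and it interchanges $X$-blocks with $Y$-blocks. Hence $\E(b_X-b_X')=\E b_Y'$ and $\E(b_Y-b_Y')=\E b_X'$. Adding these gives $\E(b_X+b_Y)=2\,\E(b_X'+b_Y')$. Together with \eqref{e:step1} and \eqref{e:step2}, this proves \eqref{e:key}.
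\end{proof}

A sampler follows by the local-to-global argument of \cite{AL,ALO}, which is short enough to include.

\begin{lemma}\label{l:sample}
Fix $\delta$. If \eqref{e:load} holds, one can sample from $\P_\theta$ within total variation distance $\rho$ in time polynomial in $p$, $\|\theta\|_1$, $\log(1/\rho)$ and the description length of $\theta$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil1/\delta\rceil$. We may assume $p>\ell$. Consider the Markov chain that resamples a uniformly random set of $\ell$ spins.

Condition on all but $k$ of the spins. The remaining spins that are not forced form a hard-core model on an induced subgraph. Let $D$ be the diagonal matrix of their variances. By Lemma~\ref{l:cov}, $D^{-1}\Cov(\sigma)$ has absolute row sums at most $\ell$, so $\Cov(\sigma)\preceq\ell D$. For any function $f$, put $x_j=\Cov(f,\sigma_j)/\Var(\sigma_j)$. Then
\[
\sum_j\Var(\E[f\mid\sigma_j])=x^{\mathsf T}Dx=\Cov(f,\ang x\sigma)\le\sqrt{\ell\,x^{\mathsf T}Dx\,\Var f},
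\]
so the left side is at most $\ell\Var f$. Revealing a uniformly random one of the $k$ spins therefore retains, in expectation, at least a fraction $1-\ell/k$ of the variance.

Iterating from $k=p$ down to $\ell+1$ bounds the Dirichlet form of the chain, and shows that its spectral gap is at least $\prod_{k=\ell+1}^p(1-\ell/k)=\binom p\ell^{-1}$. The chain is an average of orthogonal projections and so has no negative eigenvalues. Started from the empty set, which has probability $e^{-\Phi(\theta)}\ge e^{-p-\|\theta\|_1}$, it mixes in the stated time.
\end{proof}

\subsection{Bounds on the fugacities}

Write $\alpha=(1-\delta)/\Delta$. On a component isomorphic to $K_{\Delta+1}$, the backward mapping is $\lam_i=\mu_i/(1-\sum_{j\in N[i]}\mu_j)$. We may therefore assume that $G$ has no such component, and also that $p\ge2$. By Brooks' theorem $G$ is then $\Delta$-colorable, so $\frac1\Delta\one\in\MM$ and $(0,\alpha]^V\subseteq\MMc$.

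\begin{lemma}\label{l:poly}
For every $\mu\in(0,\alpha]^V$, all fugacities are at most $\Lambda=p^{O(1)}$, where the exponent depends only on $\Delta$ and $\delta$.
\end{lemma}

\begin{proof}
Let $i,j$ be adjacent. The set $N[i]\setminus\{j\}$ has at most $\Delta$ vertices, so
\[
\delta\le\P(N[i]\setminus\{j\}\vac)\le(1+\lam_j)\,\P(N[i]\vac)\le(1+\lam_j)/\lam_i .
\]
Thus $\theta_i^+\le\theta_j^++A$, where $A=\log(2/\delta)$.

Let $t=\max_i\theta_i$, and let $B_r$ be the ball of radius $r$ around a vertex attaining the maximum. There is $r\le\log p/\log(1+\delta)$ with $|B_{r+1}|\le(1+\delta)|B_r|$. If $t\le Ar$ we are done. Otherwise $\theta_j\ge t-Ar>0$ throughout $B_r$.

The ball $B_r$ contains an independent set of size at least $|B_r|/\Delta$, which can be added to any configuration in which $B_{r+1}$ is vacant. Hence, for every $S\subseteq B_{r+1}$,
\[
\P(\sigma\cap B_{r+1}=S)\le e^{t|S|}\,\P(B_{r+1}\vac)\le\exp\big(t|S|-(t-Ar)|B_r|/\Delta\big).
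\]
The entropy of $\sigma\cap B_{r+1}$ is therefore at least
\[
(t-Ar)|B_r|/\Delta-t\alpha|B_{r+1}|\ge(\delta^2t-Ar)|B_r|/\Delta .
\]
It is also at most $|B_{r+1}|\le2|B_r|$. So $t\le(Ar+2\Delta)/\delta^2=O(\log p)$.
\end{proof}

\subsection{Finishing the proof}

Assume $\eps\le1$. Put $J=\lceil8p/\delta\rceil$, $\rho=\eps\delta/(10(1+\Lambda))$, and $\nu^k=(k/J)\mu$. Start from $\theta_i=\log(\mu_i/J)$. In stage $k=1,\dots,J$, perform $T$ gradient steps for $F_{\nu^k}$:
\begin{equation}\label{e:step}
\theta\leftarrow\theta-\frac1p\big(\mu(\theta)-\nu^k\big).
\end{equation}

We first analyze the exact iteration. Since $0\preceq\nabla^2\Phi\preceq pI$, the map \eqref{e:step} is nonexpansive in $\ell_2$ and does not increase $\|\mu(\theta)-\nu^k\|_2$. We have $\log(\mu_i/J)\le\theta_i(\nu^k)\le\log\Lambda$. So the starting point and all the $\theta(\nu^k)$ have norm at most some $R$ that is polynomial in the input length, and stage $k$ starts within distance $2Rk$ of $\theta(\nu^k)$. The standard bounds for gradient descent \cite{Nesterov} show that at the end of the stage
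\[
\frac1{2p}\|\mu(\theta)-\nu^k\|_2^2\le F_{\nu^k}(\theta)-\min F_{\nu^k}=O(pR^2J^2/T).
\]
Choose a polynomial $T$ that makes the right side at most $\min\{1/(2J^2),\rho^2\}$.

The residual $\mu(\theta)-\nu^k$ then has $\ell_2$ norm at most $\sqrt p/J$ at the end of each stage. The same holds at the very start, where $0\le\mu(\theta)\le\nu^1$. Passing to the next target adds at most $\sqrt p/J$. At all times, therefore, the residual has $\ell_1$ norm at most $2p/J\le\delta/4$, and \eqref{e:load} holds with $3\delta/4$ in place of $\delta$. By \eqref{e:KL} and Pinsker's inequality, the final law is within total variation distance $\rho$ of $\P_{\theta(\mu)}$.

The algorithm carries out \eqref{e:step} with marginals estimated by sampling. If the starting point and each step have $\ell_2$ error at most $\zeta$, nonexpansiveness keeps the iterates within $(JT+1)\zeta$ of the exact ones. For a suitable inverse polynomial $\zeta$, they then satisfy \eqref{e:load} with $\delta/2$, and the final law is within $2\rho$ of $\P_{\theta(\mu)}$. By induction, Lemma~\ref{l:sample} applies at every step. Polynomially many samples give the required accuracy in all steps with probability at least $7/8$.

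Finally, sample from the last iterate to estimate every $\xi_i=\P_{\theta(\mu)}(N[i]\vac)$ within $3\rho$, again with probability at least $7/8$. By \eqref{e:local} and the union bound, $\xi_i\ge\delta/(1+\Lambda)$. The estimates thus have relative error at most $0.3\eps$, and they determine $\theta_i(\mu)=\log(\mu_i/\xi_i)$ within $\eps$. \qed

\section{Discussion}

The threshold $1/\Delta$ is the occupation probability of the $\Delta$-regular tree at fugacity $\lam_c(\Delta)$. Inference and parameter estimation thus become hard at the same critical point, each described in terms of its own input.

Two questions remain. Theorem~\ref{t:threshold} does not cover $\alpha=1/\Delta$, and the exponent of our algorithm grows as $\alpha$ approaches this value. One can also bound the fugacities instead of the marginals. By Proposition~\ref{p:box} and Lemma~\ref{l:trianglefree}, constant error is NP-hard even when all fugacities are at most $(e+o(1))/\Delta=(1+o(1))\lam_c(\Delta)$, as $\Delta\to\infty$. We have not proved this for each fixed $\Delta$ and every bound $\lam>\lam_c(\Delta)$.

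\appendix
\section{Proof of Proposition~\ref{p:inference}}\label{s:gadget}

The construction is that of Sly and Sun \cite{SS}. We derive it from their theorem on bipartite expanders in order to control the girth.

Fix $\lam>\lam_c(\Delta)$, and let $\varphi(q)=\lam(1-q)^{\Delta-1}/(1+\lam(1-q)^{\Delta-1})$. Let $q_-$ and $q_+$ be the smallest and largest fixed points of $\varphi\circ\varphi$, so that $0<q_-<q_+<1$. By monotonicity, the root marginal of the $(\Delta-1)$-ary tree of depth $t$ lies in $[q_--o(1),q_++o(1)]$ as $t\to\infty$, under every boundary condition. Put $D(x,y)=(x-y)/(1-xy)$. On $(0,1)^2$ this function is strictly increasing in $x$ and strictly decreasing in $y$.

\begin{theorem}[{\cite[Theorem 5(b)]{SS}}]\label{t:SS}
Consider a sequence of $\Delta$-regular bipartite graphs with sides $L$ and $R$, with girth tending to infinity and edge expansion bounded below. At fugacity $\lam$, the ratio $\big||\sigma\cap L|-|\sigma\cap R|\big|/|L|$ converges in probability to $D(q_+,q_-)$, the difference between the root marginals of the two extremal semi-translation-invariant Gibbs measures on the $\Delta$-regular tree.
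\end{theorem}

\subsection{The gadget}

\begin{lemma}\label{l:gadget}
For all $k$ and $g$ there is a bipartite graph $\Gamma$ with sides $L,R$, with $3k$ distinguished \emph{terminals} on each side, that has the following properties.
\begin{enumerate}
\item[(i)] Terminals have degree $\Delta-1$, and all other vertices have degree $\Delta$.
\item[(ii)] The girth and the distance between any two terminals are at least $g$.
\item[(iii)] The law of the terminal spins is pointwise within a factor $2$ of $\frac12(Q_++Q_-)$. Here $Q_\pm$ is the product law with marginals $q_\pm$ on $L$ and $q_\mp$ on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A random $\Delta$-regular graph has girth above any fixed bound with probability bounded away from zero \cite{Bol}. With high probability its nontrivial eigenvalues are bounded away from $\pm\Delta$ \cite{Fri}. Taking bipartite double covers gives a sequence $G_N$ as in Theorem~\ref{t:SS}, in which each graph has an automorphism exchanging the sides.

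Choose $3k$ independent uniform edges $u_jw_j$ of $G_N$, with $u_j\in L$. Delete them to obtain $\Gamma$, and let their endpoints be the terminals. Fix $t\ge1$. As $N\to\infty$, the neighborhoods of radius $t+g$ of these edges in $G_N$ are disjoint trees with probability tending to one. This gives (i) and (ii).

Let $\omega$ be the configuration on the vertices at distance at least $t$ from all the terminals. Given $\omega$, the terminal spins in $\Gamma$ are independent. Their occupation probabilities $x_j$ (for $u_j$) and $y_j$ (for $w_j$) are root marginals of $(\Delta-1)$-ary trees of depth $t$. In $G_N$ we have $\E[\sigma_{u_j}-\sigma_{w_j}\mid\omega]=D(x_j,y_j)$.

Let $s$ be the sign of $|\omega\cap L|-|\omega\cap R|$. In $G_N$ the imbalance of $\sigma$ is linear with high probability, while $\omega$ omits only boundedly many vertices. So $s$ agrees with the sign of this imbalance with high probability, and by symmetry $s$ is asymptotically uniform on $\{+,-\}$. Averaging over the random edge and applying Theorem~\ref{t:SS} gives
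\[
\E[s\,D(x_j,y_j)]\to D(q_+,q_-)\qquad(N\to\infty).
\]
On $[q_-,q_+]^2$, the function $sD$ has maximum $D(q_+,q_-)$, attained only at $(q_s,q_{-s})$. Letting $N\to\infty$ and then $t\to\infty$, we conclude that $(x_j,y_j)-(q_s,q_{-s})\to0$ in probability for every $j$. By averaging, we can fix a sequence of values of $t$ and $N$ and of choices of edges along which this holds.

The law of $\omega$ in $\Gamma$ is its law in $G_N$ reweighted by $\prod_j(1-x_jy_j)^{-1}$. This weight is bounded and tends in probability to the constant $(1-q_+q_-)^{-3k}$. The terminal law in $\Gamma$ therefore converges to $\frac12(Q_++Q_-)$. This limit has full support, so (iii) holds far enough along the sequence.
\end{proof}

\subsection{The reduction}

Let $B$ be a cubic graph on $n$ vertices, and take a copy of $\Gamma$ for each of its vertices. For each edge of $B$, join the two copies by a matching between $k$ terminals of their $L$ sides and a matching between $k$ terminals of their $R$ sides. Use every terminal exactly once. The resulting graph $G$ is $\Delta$-regular and has $p=n|V(\Gamma)|$ vertices. A cycle through a matching edge contains a path between two terminals of one copy, so $G$ has girth at least $g$.

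To see that $\frac38\one\in\MM$, select one side of each copy independently and uniformly. Whenever both endpoints of a matching edge are selected, discard one of them at random. The result is an independent set that contains each terminal with probability $3/8$ and every other vertex with probability $1/2$. Since $\MM$ is down-closed, the claim follows.

The partition function of $G$ equals that of $n$ disjoint copies of $\Gamma$, multiplied by the probability that independent samples on the copies violate no matching edge. Suppose two adjacent copies have terminal laws $Q_s$ and $Q_{s'}$. Their $2k$ matching edges are all respected with probability $A^k$ if $s=s'$, and with probability $(A')^k$ otherwise, where
\[
A=(1-q_+^2)(1-q_-^2),\qquad A'=(1-q_+q_-)^2=A+(q_+-q_-)^2>A .
\]
By Lemma~\ref{l:gadget}(iii), the probability of no violation is within a factor $2^n$ of
\[
2^{-n}\sum_{s\in\{+,-\}^n}A^{3kn/2}(A'/A)^{k\,\mathrm{cut}(s)} .
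\]
Hence, for a constant $\beta$ that does not depend on $B$,
\[
\big|\Phi((\log\lam)\one)-\beta n-k\log(A'/A)\,\mathrm{maxcut}(B)\big|\le2n\log2 .
\]
Choose $k$ with $k\log(A'/A)>3/\gamma$, and put $c_0=1/|V(\Gamma)|$. An estimate of $\Phi((\log\lam)\one)$ within $c_0p=n$ then determines $\mathrm{maxcut}(B)$ within $\gamma n$. The graph $\Gamma$ is fixed and the constants are needed only to fixed precision, so the reduction is deterministic. \qed

\end{document}
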